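\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[The pair correlation of $\alpha n+\beta\log n$ via Weyl's theorem]
{The pair correlation of $\alpha n+\beta\log n$\\ via Weyl's theorem on polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yesha's theorem that $\alpha n+\beta\log n$ has
Poissonian pair correlation whenever $\alpha$ is a non-Liouville irrational
and $\beta\ne0$. The main term is read off from Taylor's formula and Weyl's
equidistribution theorem for polynomials.
\end{abstract}

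\maketitle

\section{Introduction}

Write $\|x\|=\min_{k\in\Z}|x-k|$. Given a real sequence $(x_n)_{n\ge1}$ and
$s>0$, set
\[
R_N(s)=\frac1N\#\Bigl\{1\le m\ne n\le N:\ \|x_m-x_n\|\le\frac sN\Bigr\}.
\]
One speaks of \emph{Poissonian pair correlation} when $R_N(s)\to2s$ for every
$s>0$, as happens almost surely for independent uniform points on the circle.

We give a short proof of the following result.

\begin{thm}[Yesha \cite{Yesha}]\label{thm:main}
If $\alpha$ is irrational and not a Liouville number, and
$\beta\in\R\setminus\{0\}$, then $x_n=\alpha n+\beta\log n$ satisfies
\[
\lim_{N\to\infty}R_N(s)=2s\qquad\text{for every }s>0.
\]
\end{thm}

The only equidistribution result we use is Weyl's theorem of 1916 on
polynomials with an irrational leading coefficient. As $(x_n)$ and $(-x_n)$
have the same pair correlation, we take $\beta>0$ from here on.

\subsection{Background}

Poissonian pair correlation implies uniform distribution modulo one
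\cite{ALP,GL}. The converse is false, since the Kronecker sequence $\alpha n$
never has this property (see \cite{LS}). Most known examples are metric, such
as $\alpha n^2$ for almost every $\alpha$, due to Rudnick and Sarnak \cite{RS}.
The few explicit ones include $\sqrt n$ with the squares omitted \cite{EMV},
and $\alpha n^\theta$ with $\alpha>0$ and $0<\theta<14/41$ \cite{LST}. In
response to a question of Aistleitner, El-Baz and Munsch \cite{AEM}, Tan, Zhang
and Zhou \cite{TZZ1} treated $\alpha(n+\log n)$ for almost every $\alpha$.
Their result is contained in the case $\beta=\alpha$ of Theorem~\ref{thm:main}.

We know of two proofs of Theorem~\ref{thm:main}. Both obtain the main term from
an equidistribution theorem in three variables, which they prove by estimating
exponential sums over a planar lattice. Yesha \cite{Yesha} cuts these sums into
long arithmetic progressions and saves a power of $N$ by van der Corput's
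higher derivative test. He controls small differences $m-n$ through the
discrepancy of the Kronecker sequence. Tan, Zhang and Zhou \cite{TZZ2} instead
difference in two directions, given by consecutive convergents of $\alpha$, and
analyse a limiting Hessian form along subsequences. They control small
differences by sorting the pairs according to a rational slope and using the
gaps between reduced fractions. Their argument goes further: for irrational
$\alpha$, the pair correlation is Poissonian exactly when
$\log q_{j+1}=o(q_j)$ along the convergents $p_j/q_j$ with
$\beta(p_j/q_j-\alpha)>0$. We recover neither this extension nor the power
saving.

\subsection{Outline of the proof and plan of the paper}

Call $(n,h)\in\N^2$ a \emph{close pair} if $\|x_{n+h}-x_n\|\le s/N$, that is,
if
\begin{equation}\label{eq:close}
\Bigl|\beta\log\Bigl(1+\frac hn\Bigr)-(k-\alpha h)\Bigr|\le\frac sN
\end{equation}
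for some $k\in\Z$. Then $NR_N(s)/2$ is the number of close pairs with
$n+h\le N$. For given $h$ and $k$, condition \eqref{eq:close} confines $n$ to
an interval, whose length is bounded in the bulk $n,h\asymp N$. We must show
that on average these intervals contain as many integers as their lengths
predict.

We move $(h,k)$ along an arithmetic progression with a \emph{fixed} number $J$
of terms. The step can be chosen so that, up to $o(1)$, the $J$ intervals are
the translates of one interval by the values $P(1),\dots,P(J)$ of a polynomial.
We know nothing about the lower coefficients of $P$ modulo one. Its leading
coefficient, however, is an explicit function of $(h/N,k-\alpha h)$ which is
irrational almost everywhere. Weyl's theorem is insensitive to the lower
coefficients, so it counts the integers in our intervals directly. This
observation replaces the lattice exponential sums, the equidistribution theorem
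in three variables, and the passage from that theorem to the count. A second
simplification concerns small $h$, where it is enough to note that the integers
$h$ with $\|\alpha h\|$ small lie far apart.

Several ingredients are borrowed. From \cite{Yesha} come the idea of solving
\eqref{eq:close} for $n$, the use of a multiple of a Dirichlet approximation as
a step of size about $N^{-1/d}$, the division into a bulk and two boundary
ranges, and the treatment of small $n$. We describe the lattice and the
intervals as in \cite{TZZ2}, where an average over boundedly many shifts is
also followed by dominated convergence. Replacing a smooth sequence by Taylor
polynomials on short blocks is a familiar device (see e.g.\ \cite{Fra}), and
the centres of our intervals resemble the oscillating sequences studied in
\cite{BK,Rittaud}. No result of these papers is assumed.

Section~\ref{sec:aux} recalls Weyl's theorem and constructs the step.
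Section~\ref{sec:prog} contains the observation above, and
Section~\ref{sec:bulk} deduces the count in the bulk. The remaining pairs are
bounded in Section~\ref{sec:small}, and Section~\ref{sec:proof} adds up the
contributions.

\section{Auxiliary lemmas}\label{sec:aux}

The hypothesis on $\alpha$ means that there are $c,\tau>0$ with
\begin{equation}\label{eq:type}
\|q\alpha\|\ge cq^{-\tau}\qquad\text{for all }q\in\N.
\end{equation}
We fix these, together with $s>0$ and an integer $d>2\tau+2$. Implied constants
may depend on $\alpha,\beta,s,c,\tau$ and $d$.

For a bounded interval $I$, let $|I|$ be its length and $Z(I)$ the number of
integers in it. For $\theta\in\R$ and $J\in\N$, put
\begin{equation}\label{eq:D}
D_J(\theta)=\sup_{P,I}\,\Bigl|\frac1J\sum_{j=1}^JZ\bigl(P(j)+I\bigr)-|I|\Bigr|,
\end{equation}
where $I$ runs over bounded intervals and $P$ over real polynomials of the form
$\theta x^d+a_{d-1}x^{d-1}+\dots+a_0$. We always have $D_J(\theta)\le1$. For a
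given $P$, the supremum over $I$ is the usual discrepancy of $P(1),\dots,P(J)$
modulo one.

\begin{lem}[Weyl \cite{Weyl}]\label{lem:Weyl}
If $\theta$ is irrational, then $D_J(\theta)\to0$ as $J\to\infty$.
\end{lem}

The uniformity in $a_0,\dots,a_{d-1}$ is often left unstated, so we recall how
the textbook proof gives it. Let $\sigma_J(P)=J^{-1}\sum_{j=1}^Je^{2\pi iP(j)}$.
By van der Corput's inequality \cite[Ch.~1, Lemma~3.1]{KN},
\[
|\sigma_J(P)|^2\ll\frac1R+\frac RJ
+\max_{1\le r\le R}\bigl|\sigma_J\bigl(P(\cdot+r)-P\bigr)\bigr|
\qquad(1\le R\le J).
\]
Differencing lowers the degree by one and multiplies the leading coefficient by
$r\deg P$. By induction from the geometric sum, $\sigma_J(P)\to0$ uniformly
over all $P$ of a given positive degree and a given irrational leading
coefficient. Apply this to $P,2P,\dots,LP$ in the Erd\H{o}s--Tur\'an bound
$O(1/L+\sum_{l\le L}|\sigma_J(lP)|/l)$ for the discrepancy
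\cite[Ch.~2, Theorem~2.5]{KN}, and let $L\to\infty$.

The count in \eqref{eq:D} is stable under small perturbations. Let $P$ and $I$
be as there, and suppose that for each $j\le J$ the endpoints of an interval
$I_j$ differ from those of $P(j)+I$ by less than $\epsilon$. Lengthening or
shortening $I$ by $\epsilon$ at each end, we find that
\begin{equation}\label{eq:stable}
\Bigl|\frac1J\sum_{j=1}^JZ(I_j)-|I|\Bigr|\le D_J(\theta)+2\epsilon.
\end{equation}
In particular $|D_J(\theta)-D_J(\theta')|\le2J^d|\theta-\theta'|$, so $D_J$ is
continuous.

We record the pairs $(h,k)$ as points of the lattice
\[
\Lambda_N=\bigl\{(h/N,\,k-\alpha h):\ h,k\in\Z\bigr\}.
\]
A rectangle $(a,b]\times I$ with $0\le a<b$ contains
$\sum_{aN<h\le bN}Z(\alpha h+I)$ of these points. This number is
$(b-a)|I|N+o(N)$, because $\alpha h$ is uniformly distributed modulo one.
Approximation by step functions therefore gives
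\begin{equation}\label{eq:Riemann}
\lim_{N\to\infty}\frac1N\sum_{y\in\Lambda_N}g(y)=\int g(y)\,dy
\qquad\text{for }g\in C_c\bigl((0,\infty)^2\bigr).
\end{equation}
Here and below, such functions are extended by zero to $\R^2$.

The step of our progressions is a short, almost vertical vector of $\Lambda_N$.
Its construction follows \cite[Lemma~2.1]{Yesha}.

\begin{lem}\label{lem:step}
There are vectors $v_N\in\Lambda_N$ such that $N^{1/d}v_N\to(0,1)$.
\end{lem}

\begin{proof}
Dirichlet's theorem provides integers $p$ and $1\le q\le N^{2/d}$ with
$0<|p-\alpha q|\le N^{-2/d}$. Hence some integer multiple $v_N$ of
$(q/N,\,p-\alpha q)$ has second coordinate $N^{-1/d}+O(N^{-2/d})$. By
\eqref{eq:type} and the choice of $d$, the ratio of its first coordinate to its
second has absolute value
\[
\frac q{N|p-\alpha q|}\le\frac{q^{\tau+1}}{cN}\ll N^{(2\tau+2)/d-1}\to0.
\qedhere
\]
\end{proof}

\section{Equidistribution along short progressions}\label{sec:prog}

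For $u>0$ let
\begin{equation}\label{eq:F}
F(u)=\frac1{e^{u/\beta}-1}=\sum_{r\ge1}e^{-ru/\beta}.
\end{equation}
This function is decreasing, and $\beta\log(1+h/x)=u$ is equivalent to
$x=hF(u)$. For $y=(t,u)$ with $t>0$ and $u>s/N$, define
\[
I_N(y)=\bigl[NtF(u+s/N),\ NtF(u-s/N)\bigr],\qquad \nu_N(y)=Z\bigl(I_N(y)\bigr).
\]
When $y=(h/N,k-\alpha h)$, the solutions $n\in\N$ of \eqref{eq:close} are
exactly the integers in $I_N(y)$, so there are $\nu_N(y)$ of them. We also set
\[
\Phi(y)=tF(u),\qquad \ell(y)=2st|F'(u)|,\qquad
\Theta(y)=\frac{tF^{(d)}(u)}{d!}.
\]
Uniformly on compact subsets of $(0,\infty)^2$, the endpoints of $I_N(y)$ are
\begin{equation}\label{eq:ends}
N\Phi(y)\pm\tfrac12\ell(y)+O(1/N).
\end{equation}
In particular, $\nu_N=O(1)$ on each such set for large $N$.

\begin{prop}\label{prop:prog}
Fix $J\in\N$ and a compact set $K\subset(0,\infty)^2$. As $N\to\infty$, we
have, uniformly for $y\in K$,
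\[
\Bigl|\frac1J\sum_{j=1}^J\nu_N(y+jv_N)-\ell(y)\Bigr|
\le D_J\bigl(\Theta(y)\bigr)+o(1).
\]
\end{prop}

\begin{proof}
All estimates below are uniform in $y\in K$ and $1\le j\le J$. By Taylor's
formula,
\[
N\Phi(y+jv_N)=\sum_{i=0}^d\frac{N(v_N\cdot\nabla)^i\Phi(y)}{i!}\,j^i
+O_{J,K}\bigl(N|v_N|^{d+1}\bigr).
\]
Since $N^{1/d}v_N\to(0,1)$, the remainder tends to zero, and the coefficient of
$j^d$ tends to $\partial_u^d\Phi(y)/d!=\Theta(y)$. Thus
\[
N\Phi(y+jv_N)=P(j)+o(1),\qquad P(x)=\Theta(y)x^d+a_{d-1}x^{d-1}+\dots+a_0,
\]
where the $a_i$ depend on $N$ and $y$ but not on $j$. Also
$\ell(y+jv_N)=\ell(y)+o(1)$. By \eqref{eq:ends}, the endpoints of $I_N(y+jv_N)$
are therefore $P(j)\pm\frac12\ell(y)+o(1)$. Now apply \eqref{eq:stable} with
$I=[-\frac12\ell(y),\frac12\ell(y)]$.
\end{proof}

\section{Close pairs in the bulk}\label{sec:bulk}

Summing Proposition~\ref{prop:prog} over the lattice yields the main term. For
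$W\in C_c((0,\infty)^2)$, let
\[
S_N=\frac1N\sum_{(n,h)\text{ close}}W\Bigl(\frac nN,\frac hN\Bigr).
\]

\begin{lem}\label{lem:bulk}
We have
\[
\lim_{N\to\infty}S_N=2s\int_0^\infty\!\!\int_0^\infty W(x,t)\,dx\,dt.
\]
\end{lem}

\begin{proof}
The map $(t,u)\mapsto(tF(u),t)$ is a diffeomorphism of $(0,\infty)^2$ with
Jacobian $t|F'(u)|$. Hence $w(t,u)=W(tF(u),t)$ lies in $C_c((0,\infty)^2)$, and
the asserted limit equals $\int w\ell\,dy$. Let $K\subset(0,\infty)^2$ be a
compact neighbourhood of the support of $w$. Fix $J$, and let $1\le j\le J$.

For $N>2s$, a close pair $(n,h)$ determines the integer $k$ in
\eqref{eq:close}, and so a point $y=(h/N,k-\alpha h)$ of $\Lambda_N$. Since $w$
is uniformly continuous and $v_N\to0$, \eqref{eq:close} shows that, uniformly
over close pairs,
\[
W\Bigl(\frac nN,\frac hN\Bigr)
=w\Bigl(\frac hN,\,\beta\log\Bigl(1+\frac hn\Bigr)\Bigr)=w(y-jv_N)+o(1).
\]
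For large $N$, both values of $w$ vanish unless $y\in K$. There are $O(N)$
lattice points $y\in K$, and each comes from exactly $\nu_N(y)=O(1)$ close
pairs. As $v_N\in\Lambda_N$, it follows that
\[
S_N=\frac1N\sum_{y\in\Lambda_N}w(y-jv_N)\,\nu_N(y)+o(1)
=\frac1N\sum_{y\in\Lambda_N}w(y)\,\nu_N(y+jv_N)+o(1),
\]
where terms in which $w$ vanishes are omitted. Averaging over $j$ and applying
Proposition~\ref{prop:prog}, we get
\[
\Bigl|S_N-\frac1N\sum_{y\in\Lambda_N}w(y)\ell(y)\Bigr|
\le\frac1N\sum_{y\in\Lambda_N}|w(y)|\,D_J\bigl(\Theta(y)\bigr)+o(1).
\]
Both summands are continuous functions of $y$, so \eqref{eq:Riemann} gives
\begin{equation}\label{eq:limsup}
\limsup_{N\to\infty}\Bigl|S_N-\int w\ell\,dy\Bigr|
\le\int|w(y)|\,D_J\bigl(\Theta(y)\bigr)\,dy.
\end{equation}

The series in \eqref{eq:F} shows that $F^{(d)}$ has no zeros. Thus for each
$u$, the number $\Theta(t,u)$ is irrational for all but countably many $t$. By
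Lemma~\ref{lem:Weyl} and dominated convergence, the right-hand side of
\eqref{eq:limsup} tends to zero as $J\to\infty$.
\end{proof}

\section{Small values of \texorpdfstring{$h$ or $n$}{h or n}}\label{sec:small}

The first bound takes the place of \cite[Lemma~5.1]{Yesha}. We count the values
of $n$ as is done there, and the values of $h$ straight from \eqref{eq:type}.

\begin{lem}\label{lem:h}
For real numbers $0<H\le M\le N$, we have
\[
\#\Bigl\{(n,h)\in\N^2:\ M\le n\le N,\ h\le H,\
\|x_{n+h}-x_n\|\le\frac sN\Bigr\}\ll N\Bigl(\frac HM\Bigr)^{1/\tau}.
\]
\end{lem}

\begin{proof}
The bounds for $H,H/2,H/4,\dots$ form a geometric series, so it suffices to
count the pairs with $H/2<h\le H$. We may then assume $H\ge1$. By
\eqref{eq:close},
\[
|k-\alpha h|\le\rho:=(\beta+s)H/M,
\]
which leaves $O(1)$ values of $k$ for each $h$. By \eqref{eq:type}, distinct
integers $h$ with $\|\alpha h\|\le\rho$ differ by at least
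$(c/(2\rho))^{1/\tau}$. One such integer is $0$, so only $O(H(H/M)^{1/\tau})$
of them lie in $[1,H]$.

Now fix $h$ and $k$. On $(0,N]$, the function $\beta\log(1+h/x)$ decreases at
the rate
\[
\frac{\beta h}{x(x+h)}\ge\frac{\beta H}{4N^2}.
\]
Hence \eqref{eq:close} has at most $1+8sN/(\beta H)\ll N/H$ solutions $n\le N$.
The product of the three counts is the stated bound.
\end{proof}

The second bound and its proof are Yesha's \cite[Lemma~5.2]{Yesha}. We include
the argument, phrased with arcs as in \cite[\S5.1]{TZZ2}.

\begin{lem}\label{lem:n}
For $N>2s$ and $0<M\le N$, we have
\[
\#\Bigl\{(n,m)\in\N^2:\ n\le M,\ m\le N,\ \|x_m-x_n\|\le\frac sN\Bigr\}
\ll\sqrt{MN}.
\]
\end{lem}

\begin{proof}
Let $A_n\subset\R/\Z$ be the arc of radius $s/N$ about $x_n$, and put
$g_L=\sum_{1\le n\le L}1_{A_n}$ for real $0<L\le N$. The arcs $A_m$ and $A_n$
can meet only if $\|x_m-x_n\|\le2s/L$. By Lemma~\ref{lem:h}, with
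$(L/2,L/2,L,2s)$ in the role of $(H,M,N,s)$, this happens for $O(L)$ pairs with
$L/2<m,n\le L$, the diagonal included. Each intersection has measure at most
$2s/N$, so
\[
\|g_L-g_{L/2}\|_2\ll\sqrt{L/N}.
\]
Summing over $L,L/2,L/4,\dots$ gives $\|g_L\|_2\ll\sqrt{L/N}$.

If $\|x_m-x_n\|\le s/N$, then $A_m\cap A_n$ has measure at least $s/N$. The
number of pairs in the statement is thus at most
\[
\frac Ns\int_{\R/\Z}g_Mg_N\le\frac Ns\|g_M\|_2\|g_N\|_2\ll\sqrt{MN}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<\delta<\frac12$, and consider the triangle
\[
T=\{(x,t):\ x\ge\delta,\ t\ge\delta^2,\ x+t\le1\},
\]
of area $\frac12(1-\delta-\delta^2)^2$. Its indicator function lies between two
functions in $C_c((0,\infty)^2)$ whose integrals are as close as we wish. By
Lemma~\ref{lem:bulk}, the number of close pairs with $(n/N,h/N)\in T$ is
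therefore $s(1-\delta-\delta^2)^2N+o(N)$.

Every other close pair with $n+h\le N$ has either $n<\delta N$, or
$n\ge\delta N$ and $h<\delta^2N$. There are $O(\delta^{1/2}N)$ pairs of the
first kind by Lemma~\ref{lem:n}, and $O(\delta^{1/\tau}N)$ of the second kind
by Lemma~\ref{lem:h}. Altogether,
\[
\limsup_{N\to\infty}\bigl|R_N(s)-2s(1-\delta-\delta^2)^2\bigr|
\ll\delta^{1/2}+\delta^{1/\tau},
\]
with an implied constant independent of $\delta$. Letting $\delta\to0$ gives
$R_N(s)\to2s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEM} C. Aistleitner, D. El-Baz and M. Munsch, \emph{A pair correlation
problem, and counting lattice points with the zeta function}, Geom. Funct.
Anal. \textbf{31} (2021), 483--512.

\bibitem{ALP} C. Aistleitner, T. Lachmann and F. Pausinger, \emph{Pair
correlations and equidistribution}, J. Number Theory \textbf{182} (2018),
206--220.

\bibitem{BK} D. Berend and G. Kolesnik, \emph{Distribution modulo 1 of some
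oscillating sequences}, Israel J. Math. \textbf{71} (1990), 161--179.

\bibitem{EMV} D. El-Baz, J. Marklof and I. Vinogradov, \emph{The two-point
correlation function of the fractional parts of $\sqrt n$ is Poisson}, Proc.
Amer. Math. Soc. \textbf{143} (2015), 2815--2828.

\bibitem{Fra} N. Frantzikinakis, \emph{Equidistribution of sparse sequences on
nilmanifolds}, J. Anal. Math. \textbf{109} (2009), 353--395.

\bibitem{GL} S. Grepstad and G. Larcher, \emph{On pair correlation and
discrepancy}, Arch. Math. \textbf{109} (2017), 143--149.

\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of
Sequences}, Wiley, New York, 1974.

\bibitem{LS} G. Larcher and W. Stockinger, \emph{Some negative results related
to Poissonian pair correlation problems}, Discrete Math. \textbf{343} (2020),
111656.

\bibitem{LST} C. Lutsko, A. Sourmelidis and N. Technau, \emph{Pair correlation
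of the fractional parts of $\alpha n^\theta$}, J. Eur. Math. Soc. \textbf{27}
(2025).

\bibitem{Rittaud} B. Rittaud, \emph{\'Equidistribution presque partout modulo 1
de suites oscillantes perturb\'ees II: cas liouvillien unidimensionnel},
Colloq. Math. \textbf{96} (2003), 55--73.

\bibitem{RS} Z. Rudnick and P. Sarnak, \emph{The pair correlation function of
fractional parts of polynomials}, Comm. Math. Phys. \textbf{194} (1998),
61--70.

\bibitem{TZZ1} B. Tan, Z. Zhang and Q.-L. Zhou, \emph{Metric Poissonian pair
correlation property, Part 1: the case $n+\log n$}, preprint (2026),
arXiv:2610.22836.

\bibitem{TZZ2} B. Tan, Z. Zhang and Q.-L. Zhou, \emph{Distributional properties
of $n\alpha+\theta\log n$}, preprint (2026), arXiv:2612.24537.

\bibitem{Weyl} H. Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod.\
Eins}, Math. Ann. \textbf{77} (1916), 313--352.

\bibitem{Yesha} N. Yesha, \emph{The pair correlation of $\alpha n+\beta\log n$
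modulo one}, preprint (2026), arXiv:2611.32367.

\end{thebibliography}

\end{document}
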